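\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\wR{{\widehat R}}
\def\cA{{\cal A}}
\def\CP{{\mathbb{CP}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Rotating Black Holes in Critical Lovelock Gravities}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We construct two families of rotating black holes with compact horizons in the critical Lovelock gravities of order $n$ in $d=2n+1$ dimensions. The first is given in closed form for every $n\ge3$. It includes metrics with a regular horizon of topology $S^{2n-1}$, a mass parameter, and $n$ finite angular momenta that can take any values. They are asymptotically locally AdS and contain free functions. The second family has equal angular momenta and the conformal boundary of global AdS. We prove that it exists for every $n\ge2$, and that it is given by expansions that converge from the horizon to infinity. It covers slow rotation of any static black hole and, at large mass, horizon angular velocities arbitrarily close to the inverse AdS radius. Neither family has singularities or closed timelike curves outside the horizon.

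\section{Introduction}

In Einstein gravity, rotating AdS black holes are known in all dimensions and for all values of the rotation parameters \cite{GLPP}. Far less is known in Lovelock gravities \cite{Lovelock}. One can boost a planar black hole \cite{Dehghani}, or work to first order in the rotation \cite{KimCai,Gray}. Black holes with spherical horizons and finite rotation have been obtained numerically, in five dimensions \cite{BR1} and recently in the asymptotically flat cubic theory in seven dimensions \cite{Agurto}.

The best prospects for analytic work are in the critical theories, which have a unique vacuum \cite{CTZ} and in $d=2n+1$ are Chern-Simons theories \cite{Chamseddine}. Anabal\'on et al.\ found a Kerr-Schild solution in five dimensions \cite{Anabalon1}. Cveti\v c, Feng, L\"u and Pope extended it to all $n$, for equal rotation parameters and for a single one \cite{CFLP}. Their metrics have naked singularities. They asked whether a mass parameter could be included so as to give black holes, and whether the angular momenta could be made arbitrary.

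Two other works come closest to answering these questions. Exact rotating metrics with horizons were found in five dimensions in \cite{Anabalon2}, together with a seven-dimensional extension having two rotation parameters. These are warped strings. Their horizons are non-compact, and the charges computed there diverge. Brihaye and Radu studied equal rotation with a spherical horizon in the five-dimensional critical theory, numerically and perturbatively in the angular momentum \cite{BR2}. Apart from boosts of static metrics, we know of no exact rotating black hole with a compact horizon in these theories, and of no existence proof for one.

In this paper we give both. For $n\ge3$ we obtain exact black holes with a spherical horizon, a mass parameter and $n$ arbitrary angular momenta. This answers the two questions of \cite{CFLP} in $d\ge7$ within the class of asymptotically locally AdS metrics, to which the solutions of \cite{CFLP} belong. We then impose the stronger condition that the conformal boundary be the round $\mathbb R\times S^{2n-1}$. Under this condition we prove that black holes with equal, non-zero angular momenta exist for all $n\ge2$. They are given by convergent series rather than in closed form.

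Section 2 fixes our conventions. Section 3 recalls the static black holes and derives a horizon formula for angular momentum. The exact solutions are constructed in section 4, and those with a round boundary in section 5. Section 6 contains our conclusions, and an appendix derives the equations of motion used in section 5.

\section{Critical Lovelock gravities}

We follow the conventions of \cite{CFLP} and set the AdS radius to one. The action is $(16\pi G)^{-1}\int\sqrt{-g}\,L_n$, where
\begin{equation}
L_n=\sum_{l=0}^n\alpha_l E^{(l)},\qquad \alpha_l=\binom nl(2n-2l)!\,,\qquad
E^{(l)}=\frac1{2^l}\delta^{\rho_1\sigma_1\cdots\rho_l\sigma_l}_{\mu_1\nu_1\cdots\mu_l\nu_l}
R^{\mu_1\nu_1}_{\rho_1\sigma_1}\cdots R^{\mu_l\nu_l}_{\rho_l\sigma_l}.
\end{equation}
In terms of the subtracted Riemann tensor $\wR^{\mu\nu}_{\rho\sigma}=R^{\mu\nu}_{\rho\sigma}+\delta^{\mu\nu}_{\rho\sigma}$, the equations of motion in $d=2n+1$ are
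\begin{equation}
E^\nu_\mu\equiv-\frac1{2^{n+1}}\delta^{\rho_1\sigma_1\cdots\rho_n\sigma_n\nu}_{\mu_1\nu_1\cdots\mu_n\nu_n\mu}\,
\wR^{\mu_1\nu_1}_{\rho_1\sigma_1}\cdots\wR^{\mu_n\nu_n}_{\rho_n\sigma_n}=0 .\label{eom}
\end{equation}
The tensor $E^\nu_\mu$ is symmetric and identically conserved. In any non-zero term of (\ref{eom}), a given index value occurs at most once among the upper indices of the $\wR$'s and at most once among the lower ones. As in \cite{CFLP}, this will let us verify some solutions by counting indices.

\section{Static solutions and angular momentum}

For any metric $h$ on a $(2n-1)$-manifold $\Sigma$, the static metric
\begin{equation}
ds^2=d\rho^2-\sinh^2\!\rho\,dt^2+\cosh^2\!\rho\;h\label{static}
\end{equation}
is a solution \cite{DOT,Oliva}. Its subtracted Riemann tensor has components only along $\Sigma$, whereas (\ref{eom}) needs $2n$ distinct index values. When $h$ is a round sphere of radius $r_0$, setting $r=r_0\cosh\rho$ and rescaling $t$ gives the black hole of \cite{BTZ},
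\begin{equation}
ds^2=-(r^2+1-\mu)dt^2+\frac{dr^2}{r^2+1-\mu}+r^2d\Omega_{2n-1}^2,\qquad \mu=1+r_0^2 .\label{round}
\end{equation}

The angular momentum associated with a rotational Killing vector $\xi$ is the Noether charge \cite{IW}
\begin{equation}
J[\xi]=\frac1{16\pi G}\oint\epsilon_{\mu\nu}{\cal P}^{\mu\nu}_{\rho\sigma}\nabla^\rho\xi^\sigma,\qquad
{\cal P}^{\mu\nu}_{\rho\sigma}=\frac{\partial L_n}{\partial R^{\rho\sigma}_{\mu\nu}},\label{noether}
\end{equation}
where $\epsilon_{\mu\nu}$ is the binormal. On shell, it has the same value on all homologous closed surfaces in a hypersurface tangent to $\xi$. The charge at infinity can therefore be evaluated on the bifurcation surface $(\Sigma,h)$ of the horizon. By time reversal, it vanishes for a static metric with $\xi$ tangent to the static slices.

Choose a $\xi$-invariant orthonormal normal frame $e_0,e_1$ on $\Sigma$, with $\epsilon_{01}=1$, and let $\cA=\omega^{01}|_\Sigma$ be the normal connection. The surface is totally geodesic, so on it
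\[
\nabla^0\xi^1=-\cA_i\xi^i,\qquad \nabla^i\xi^0=\nabla^i\xi^1=0,\qquad R^{01}_{kl}=(d\cA)_{kl},\qquad R^{0i}_{kl}=R^{1i}_{kl}=0 .
\]
Define
\begin{equation}
{\cal S}=\sum_l l\,\alpha_lE^{(l-1)}(h)=nL_{n-1}(h),\qquad \Pi^{ijkl}=\frac{\partial{\cal S}}{\partial R_{ijkl}} .
\end{equation}
The entropy is $S=(4G)^{-1}\oint{\cal S}$ \cite{JM}. Expanding the Kronecker delta gives ${\cal P}^{01}_{01}=\frac12{\cal S}$ and ${\cal P}^{01}_{ij}=\Pi^{kl}{}_{ij}(d\cA)_{kl}$. Hence
\begin{equation}
J[\xi]=\frac1{8\pi G}\oint_\Sigma\Big(-{\cal S}\,\cA_i\xi^i+\Pi^{klij}(d\cA)_{kl}\nabla_i\xi_j\Big).\label{J1}
\end{equation}
We integrate by parts, using $\nabla_k\Pi^{klij}=0$ and $\nabla_k\nabla_i\xi_j=R_{jikm}\xi^m$. The integrand becomes $2(\Pi_i{}^{klm}R_{jklm}-\frac12{\cal S}h_{ij})\cA^i\xi^j$, and the bracket is the Euler-Lagrange tensor of $nL_{n-1}$. Thus
\begin{equation}
J[\xi]=\frac n{4\pi G}\oint_\Sigma{\cal G}_{ij}\,\cA^i\xi^j ,\label{J2}
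\end{equation}
where ${\cal G}_{ij}$ is the tensor (\ref{eom}) of order $n-1$ built from $h$.

\section{Rotating black holes: independent rotations}

Let $n\ge3$. Let $h$ be a Riemannian metric and $\cA$ a 1-form on a compact $(2n-1)$-manifold $\Sigma$. We find that
\begin{equation}
ds^2=d\rho^2-\sinh^2\!\rho\,(dt+\cA)^2+\cosh^2\!\rho\;h\label{exact}
\end{equation}
is an exact solution, provided that every point in a dense subset of $\Sigma$ has a neighbourhood in which one of the following holds:
\begin{itemize}
\item[(i)] $d\cA=0$, with $h$ arbitrary.
\item[(ii)] $h=\hat h+b^2d\theta^2$ and $\cA=f\,d\theta$, where $\hat h$ is a $(2n-2)$-dimensional metric of constant curvature $-1$, and $b$ and $f$ are arbitrary functions of its coordinates.
\end{itemize}
Moreover, on $\Sigma=S^{2n-1}$ these data can be chosen to give a black hole with any mass parameter $\mu>1$ and any angular momenta $J_1,\dots,J_n$.

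The idea is as follows. Shifting $t$ in (\ref{static}) by a linear combination of the azimuthal angles produces angular momentum, but it is singular on the axes. Regions of type (ii) allow the shift to be switched off before the axes are reached, without any matter source.

\subsection{The equations of motion and the horizon}

In case (i) the metric is locally (\ref{static}). In case (ii) it has the form
\begin{equation}
ds^2=\big(d\rho^2+\cosh^2\!\rho\;\hat h\big)+G_{\alpha\beta}\,dy^\alpha dy^\beta,\qquad y^\alpha=(t,\theta).
\end{equation}
The bracket is a metric of constant curvature $-1$, and $G_{\alpha\beta}$ is independent of $y^\alpha$.

The map $y^\alpha\to-y^\alpha$ is an isometry. So the components of $\wR$ with an odd number of $y$ indices vanish, and the surfaces of constant $y^\alpha$ are totally geodesic. By the Gauss equation, the components with no $y$ index also vanish. Every non-zero component of $\wR$ therefore carries at least two $y$ indices, and a product of $n\ge3$ of them carries at least six. A term of (\ref{eom}) can carry at most four, two up and two down. Hence $E^\nu_\mu=0$ on a dense set, and by continuity everywhere.

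In the coordinates $U_\pm=\pm e^{\pm t}\tanh(\rho/2)$, the metric (\ref{exact}) reads
\begin{equation}
ds^2=-\frac{4\,(dU_++U_+\cA)(dU_--U_-\cA)}{(1+U_+U_-)^2}+\Big(\frac{1-U_+U_-}{1+U_+U_-}\Big)^2h .
\end{equation}
This is smooth and Lorentzian for $|U_+U_-|<1$. It solves (\ref{eom}) throughout that region, because $E^\nu_\mu$ is rational in $U_\pm$. Thus $\rho=0$ is a regular bifurcate Killing horizon generated by $\partial_t$. Its bifurcation surface has metric $h$ and normal connection $\cA$.

As $\rho\to\infty$ the metric is asymptotically locally AdS, with the smooth conformal boundary $-(dt+\cA)^2+h$. Also
\begin{equation}
g^{tt}=-\frac1{\sinh^2\rho}+\frac{|\cA|_h^2}{\cosh^2\rho}.
\end{equation}
If $|\cA|_h<1$, then $t$ is a time function and the exterior has no closed causal curves.

\subsection{Spherical horizons with arbitrary angular momenta}

Write the points of $S^{2n-1}\subset\mathbb C^n$ as $(\sqrt{x_i}\,e^{{\rm i}\phi_i})$, with $\sum x_i=1$. Away from the axes, $x_1,\dots,x_{n-1}$ range over an open simplex. There the metric
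\begin{equation}
h_*=\frac1{x_1^2}\Big(\sum_{i=1}^{n-1}dx_i^2+\Lambda^2\sum_{i=1}^nd\phi_i^2\Big)
\end{equation}
has constant curvature $-1$, for any constant $\Lambda>0$.

Choose smooth functions $f_1,f_2,\varphi$ of compact support in the open simplex, with $0\le f_1,f_2\le1$. We require $f_1=1$ near the support of $f_2$, and $f_2=1$ near the support of $\varphi$. Set
\begin{equation}
h=(1-f_1)\,r_0^2\,d\Omega^2_{2n-1}+f_1\,e^{2\varphi}h_*,\qquad \cA=-f_2\sum_{i=1}^na_i\,d\phi_i .\label{data}
\end{equation}
Both are smooth on the whole sphere and invariant under $U(1)^n$. Off the support of $df_2$, condition (i) holds. Near the support of $df_2$ we have $h=h_*$. A constant orthogonal transformation of the $\phi_i$ then gives (ii), with $\theta$ proportional to $\sum a_i\phi_i$. So (\ref{exact}) with (\ref{data}) is a black hole for all $r_0$ and $a_i$. Outside the support of $f_1$ it coincides with (\ref{round}), and it is in this sense that $\mu=1+r_0^2$ is its mass parameter.

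To find $J_i=J[\partial_{\phi_i}]$, we compare with the solution that has the same $\cA$ but $\varphi=0$, whose entropy we call $S_0$. For that solution ${\cal G}_{ij}=0$ on the support of $\cA$, so its angular momenta vanish by (\ref{J2}). Now subtract the expressions (\ref{J1}) for the two solutions. The horizon metrics differ only where $d\cA=0$ and $\cA(\partial_{\phi_i})=-a_i$. Therefore
\begin{equation}
J_i=\frac{a_i}{2\pi}(S-S_0)=\frac{a_i}{2\pi}\,\Lambda^nI[\varphi].\label{Ji}
\end{equation}
Here $I[\varphi]$ is independent of $\Lambda$, $a_i$ and $r_0$, since on the support of $\varphi$ the constant $\Lambda$ only changes the volume of the torus.

It remains to arrange that $I\neq0$. Take $\varphi=\varphi_1+\lambda\varphi_2$, where $\varphi_1=\log x_1$ on some small ball and $\varphi_2\ge0$ is a non-zero bump function supported in that ball. At $\lambda=0$ the metric $h$ is flat there, so ${\cal G}^i_j=-\frac12(2n-2)!\,\delta^i_j$ and
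\begin{equation}
\frac{dS}{d\lambda}\Big|_{\lambda=0}=-\frac n{2G}\oint{\cal G}^i_i\,\varphi_2>0 .
\end{equation}
Since $I$ is analytic in $\lambda$, it is non-zero except at isolated values of $\lambda$.

Given any $J_1,\dots,J_n$, we can now solve (\ref{Ji}) for the $a_i$. Then $|\cA|_h=O(\Lambda^{-n-1})$, so $|\cA|_h<1$ once $\Lambda$ is large. This completes the proof.

\subsection{An example with a static boundary}

The boundary of (\ref{data}) is stationary. The family (\ref{exact}) also contains horizons that rotate relative to a static boundary. Let $(Y,h_Y)$ be a compact $(2n-3)$-manifold of curvature $-1$. On $\Sigma=S^2\times Y$, with $0\le r\le r_1$, take
\begin{equation}
h=dr^2+b(r)^2d\phi^2+W(r)^2h_Y,\qquad \cA=f\,d\phi,\qquad f=\frac{1-\sqrt{1+4\Omega^2b^2}}{2\Omega}.
\end{equation}
We choose $b$ and $W$ symmetric under $r\to r_1-r$, with $b=r$ near $r=0$, $b$ constant on $[1,r_1-1]$, and $W=\cosh r$ on $[0,2]$. Then (ii) holds near the ends and (i) holds in the middle.

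The function $f$ satisfies $f(1-\Omega f)+\Omega b^2=0$ and $|f|<b$. In terms of $\tilde\phi=\phi+\Omega t$, the boundary metric is consequently
\[
-(1-\Omega f)\,dt^2+dr^2+(b^2-f^2)\,d\tilde\phi^2+W^2h_Y ,
\]
which is static. The horizon is generated by $\partial_t+\Omega\,\partial_{\tilde\phi}$. By (\ref{J2}), the angular momentum is a positive multiple of
\[
\Omega\int_0^{r_1}(W-W'')(W^2-W'^2-1)^{n-2}\,dr .
\]
This is non-zero if, for example, $W$ equals a constant greater than 1 on a long enough interval.

\section{Rotating black holes: all equal rotation}

We now take any $n\ge2$, write $k=n-1$, and consider
\begin{equation}
ds^2=d\rho^2-N^2dt^2+B^2(\sigma-w\,dt)^2+R^2d\Sigma_k^2 ,\label{ansatz}
\end{equation}
where $N,B,w,R$ depend on $\rho$. Here $d\Sigma_k^2$ is the Fubini-Study metric on $\CP^k$, and $\sigma^2+d\Sigma_k^2$ is the unit $S^{2n-1}$ with Hopf vector $\partial_\psi=\sum\partial_{\phi_i}$.

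Our result is the following. {\it Fix $\mu_1>1$ and $0<a_1<1$. There is a constant $b_1>0$ such that, whenever
\begin{equation}
\mu\ge\mu_1,\qquad 0<|a|\le a_1,\qquad |a|\le b_1\sqrt{\mu-1},\label{range}
\end{equation}
the equations (\ref{eom}) have two distinct black hole solutions of the form (\ref{ansatz}). Each is analytic on and outside a non-degenerate horizon, has conformal boundary $-dt^2+d\Omega^2_{2n-1}$, and has $1+R^2-R'^2\to\mu$ at infinity, as in (\ref{round}). The angular momenta are exactly
\begin{equation}
J_1=\dots=J_n=\frac{(2\pi)^{n-1}(2n-3)!!}{4G}\,\frac{\mu^n a}{1-a^2},\label{Jequal}
\end{equation}
and the angular velocity of the horizon tends to $a$ as $\mu\to\infty$.}

We prove this by reducing (\ref{eom}) to three first-order equations, solving them, and then rebuilding the metric.

\subsection{Reduction to a first-order system}

Use the vielbein $e^0=Ndt$, $e^1=d\rho$, $e^2=B(\sigma-w\,dt)$, with $e^a$ along $\CP^k$. A prime denotes the covariant derivative along $\partial_\rho$. Define
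\begin{equation}
u=\frac1{R^2},\quad H=\frac{R'}R,\quad x=R^2-R'^2,\quad y=\frac{B^2}{R^2},\quad m=x+y,\quad \eta=-\frac{Bw'}{2N}.
\end{equation}
The extrinsic curvature of a surface of constant $\rho$ is $H\delta^a_b$ along $\CP^k$. In the $(0,2)$ plane it is
\[
K^\alpha{}_\beta=\begin{pmatrix}N'/N&-\eta\\ \eta&B'/B\end{pmatrix}.
\]
With $v=\partial_\psi/R=\sqrt y\,e_2$, the subtracted Riemann tensor involves two scalars, two $2\times2$ matrices and a vector:
\begin{equation}
A=1-\det K,\quad p=1-\frac{R''}R,\quad P=1-K'-K^2,\quad Q=1-HK+u\,v\otimes v,\quad s=\frac{v'}R.\label{blocks}
\end{equation}
Its components along $\CP^k$ enter through the polynomial
\begin{equation}
c(x,y)=\sum_{l=0}^k\binom kl(2k-2l-1)!!\,(2l+1)!!\,(1+x)^{k-l}(1-y)^l .\label{cpoly}
\end{equation}
With subscripts denoting partial derivatives, we set
\begin{equation}
\kappa=\frac{2c_x}{cu},\qquad \nu=1+\kappa mu,\qquad \chi=\frac{cc_{xy}-c_xc_y}{3c_x^2-cc_{xx}} .
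\end{equation}
The functions $\nu$ and $\chi$ depend only on $(1-y)/(1+x)$. When this ratio vanishes, the first two terms of (\ref{cpoly}) give
\begin{equation}
\nu=2n-1,\qquad \chi=\chi_0\equiv\frac3{(2n-1)(2n-3)} .
\end{equation}

We show in the appendix that (\ref{eom}) is equivalent to
\begin{align}
{\cal H}&\equiv A+\kappa\det Q=0,\nonumber\\
{\cal E}&\equiv P+\kappa pQ-\frac{2c_y}{cu}\,s\otimes s=0,\label{reduced}\\
{\cal B}&\equiv c_x\big(Ap+{\rm tr}\,\widetilde QP\big)+\frac2u\big(c_{xx}\,p\det Q-c_{xy}\,s\cdot\widetilde Qs\big)=0,\nonumber
\end{align}
where $\widetilde Q$ is the adjugate of $Q$. These expressions obey the identity
\begin{equation}
{\cal B}=c_x\big(p{\cal H}+{\rm tr}\,\widetilde Q{\cal E}\big)-\frac{2(3c_x^2-cc_{xx})}{cu}\big(p\det Q+\chi\,s\cdot\widetilde Qs\big).\label{ident}
\end{equation}
We shall solve
\begin{equation}
{\cal E}v=0,\qquad {\cal H}=0,\qquad p\det Q+\chi\,s\cdot\widetilde Qs=0,\label{three}
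\end{equation}
and then obtain ${\cal E}^0{}_0=0$ from the Bianchi identity.

Since $K(Rv)=(Rv)'$, we have
\[
P(Rv)=Rp\,v-2R'v'-Rv'',\qquad R^2Qv=m\,v-RR'v' .
\]
Using also $x'=2RR'p$ and $y'=2v\cdot v'$, the first of (\ref{three}) becomes
\begin{equation}
(cR^2v')'=c\,\nu R^2p\;v .\label{veq}
\end{equation}
Its wedge product with $v$ says that
\begin{equation}
j=cB^2\eta
\end{equation}
is constant. First integrals of this kind were found for low $n$ in \cite{BR2,Agurto}.

We introduce $z$, $\gamma$ and $\tau$ by
\begin{equation}
z=H^2=1-xu,\qquad \gamma=\frac j{cm},\qquad \frac{B'}B=H(1+\eta\tau).
\end{equation}
Then $\eta=\gamma mu/y$, $v'=\sqrt y\,\eta\,(H\tau e_2-e_0)$ and $Q^2{}_2=mu-z\eta\tau$. Writing $q=Q^0{}_0=1-HN'/N$, we find
\begin{gather*}
A=q(1+\eta\tau)-\eta\tau-\eta^2,\qquad \det Q=q\,Q^2{}_2+z\eta^2,\\
s\cdot\widetilde Qs=uy\eta^2\,(qz\tau^2-mu-z\eta\tau).
\end{gather*}
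The constraint ${\cal H}=0$ is linear in $q$. Its solution is
\begin{equation}
q=\frac{\eta\tau+\eta^2(1-\kappa z)}L,\qquad L\equiv1+\eta\tau+\kappa Q^2{}_2=\nu+\eta\tau(1-\kappa z).\label{qsol}
\end{equation}
Substituting this, and using $mu+z=1+yu$, gives
\[
L\det Q=\eta mu\,\Delta,\qquad L\,s\cdot\widetilde Qs=-y\eta^2mu^2{\cal N},
\]
where
\begin{equation}
\Delta=\tau+\frac{\gamma(1-z\tau^2)}y+\gamma u,\qquad {\cal N}=\nu+\tau(\Delta-\tau).\label{Delta}
\end{equation}
The last of (\ref{three}) is therefore solved by
\begin{equation}
p=\gamma mu^2V,\qquad V\equiv\frac{\chi{\cal N}}\Delta .
\end{equation}

It follows that $H'=xu-p=uD$, where $D\equiv x-\gamma muV$, and so $z'=2HuD$. We take $z$ as the radial coordinate and denote $d/dz$ by a dot. The horizon will be at $z=0$ and infinity at $z=1$. The scalar product of (\ref{veq}) with $v$ reads $(H\tau)'=\eta(z\tau^2-1)+u\nu yV$. Together with the expressions for $x'$ and $y'$, this gives the closed system
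\begin{equation}
\dot x=\frac{\gamma mV}D,\qquad \dot y=\frac{\gamma m\tau}D,\qquad
2z\dot\tau=\frac{(\nu y+\gamma mu\tau)V-m\Delta+y\tau+\gamma mu}D ,\label{system}
\end{equation}
in which $u=(1-z)/x$. The first equation implies $\dot u=-1/D$.

Finally, suppose that (\ref{three}) holds. Then ${\cal B}=c_xQ^2{}_2\,{\cal E}^0{}_0$ by (\ref{ident}). By (\ref{Ecomp}), the only components of $E^\nu_\mu$ that could remain are $E^2_2\propto{\cal E}^0{}_0$ and $E^a_b\propto\delta^a_b$, with trace $E^a_a=\kappa Q^2{}_2E^2_2$. The radial component of $\nabla_\nu E^\nu_\mu=0$ is then
\[
K^2{}_2E^2_2+HE^a_a=HL\,E^2_2=0 .
\]
Thus all the equations of motion hold wherever $HL\ne0$.

\subsection{Existence}

We seek solutions of (\ref{system}) that are analytic on $0\le z\le1$, with
\begin{equation}
x(1)=\mu-1,\qquad y(1)=1,\qquad j=(2n-3)!!\,\frac{\mu^na}{1-a^2}.\label{bc}
\end{equation}
The last condition says that $\gamma(1)=a/(1-a^2)$.

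There are two limits to expand around. One is $a\to0$. The other is $\mu\to\infty$, where the black hole should look locally like a boosted brane, as it does in Einstein gravity \cite{BLLM}. We treat them together by setting
\begin{equation}
\varepsilon=(\mu-1)^{-1/2},\qquad x=X/\varepsilon^2,\qquad \Delta=\varepsilon\delta ,
\end{equation}
and using $(X,y,\delta)$ as the unknowns. We work near
\begin{equation}
X=1,\qquad y=\frac{1-a^2z}{1-a^2},\qquad \delta=\delta_0\equiv\pm\sqrt{\chi_0}\;\frac{2n-1-a^2}{\sqrt{1-a^2}},\qquad \varepsilon a=0 .\label{seed}
\end{equation}
Equation (\ref{Delta}) has the root $\tau=\varepsilon\delta$ when $a=0$, and the root $\tau=-a$ at (\ref{seed}) when $\varepsilon=0$. In both cases
\[
\frac{\partial\Delta}{\partial\tau}=1-\frac{2\gamma z\tau}y=\frac{1+a^2z}{1-a^2z}\neq0 .
\]
So $\tau$ is an analytic function of $(z,X,y,\delta,\varepsilon,a)$ near (\ref{seed}).

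Differentiating (\ref{Delta}) and using (\ref{system}) gives
\begin{equation}
\dot\Delta=\Big(1-\frac{2\gamma z\tau}y\Big)\dot\tau+\frac{\gamma\tau}{yD}\Big[\tau(y+\gamma muV)-m(\Delta-\gamma u)\Big]+(\Delta-\tau)\frac{\dot\gamma}\gamma-\frac\gamma D .\label{Ddot}
\end{equation}
The quantities $\gamma$, $\nu$, $\chi$, $\varepsilon^2m$, $\varepsilon^2D$, $u/\varepsilon^2$ and $\varepsilon V$ are all analytic near (\ref{seed}), including at $\varepsilon=0$. There $\varepsilon^2m=\varepsilon^2D=X$ and $mu=1-z$. Also
\[
\frac{\dot\gamma}\gamma=-(\dot x\,\partial_x+\dot y\,\partial_y)\log(cm)=-\frac{n\gamma V}x+O(\varepsilon^2).
\]
Every term in $2z\dot\Delta$ is therefore $\varepsilon$ times an analytic function, and (\ref{system}) becomes
\begin{equation}
\dot X=F_1,\qquad \dot y=F_2,\qquad 2z\dot\delta=F_3 ,\label{scaled}
\end{equation}
with the $F_i$ analytic in all their arguments.

When $\varepsilon a=0$, we read off from (\ref{system}) and (\ref{Ddot}) that
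\begin{gather}
F_1=0,\qquad F_2=\gamma\tau,\qquad F_3=-\delta+\frac\Theta\delta,\\
\Theta=\frac{\chi{\cal N}}X\Big[\Big(1-\frac{2\gamma z\tau}y\Big)\big(\nu y+\gamma\tau(1-z)\big)+2z\gamma\tau\Big(n+\frac{\gamma\tau(1-z)}y\Big)\Big].\label{Theta}
\end{gather}
Here $F_2$ and $\Theta$ do not depend on $\delta$. For $a=0$ this is because $\gamma=0$ and ${\cal N}=\nu$. For $\varepsilon=0$ it is because $\tau$ is fixed by $\Delta=0$.

At (\ref{seed}) we have $\gamma\tau=-a^2/(1-a^2)$, $\chi=\chi_0$ and ${\cal N}=2n-1-a^2$. The $z$ dependence cancels in the square bracket of (\ref{Theta}), which equals $(2n-1-a^2)/(1-a^2)$. Thus $\Theta=\delta_0^2$, and (\ref{seed}) solves (\ref{scaled}).

Now fix $z_1$ with $1<z_1<a_1^{-2}$. In the Banach space of bounded holomorphic functions on $|z|<z_1$, our problem is equivalent to
\begin{equation}
X-1-\int_1^zF_1\,dz=0,\qquad y-1-\int_1^zF_2\,dz=0,\qquad \delta-\frac1z\int_0^z\Big(\delta+\frac{F_3}2\Big)dz=0 .\label{integral}
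\end{equation}
The integral operators are bounded, so the left-hand sides define an analytic map near (\ref{seed}).

When $\varepsilon a=0$ the last integrand is $\frac12(\delta+\Theta/\delta)$, whose $\delta$-derivative vanishes at $\delta^2=\Theta$. The derivative of (\ref{integral}) with respect to $(X,y,\delta)$ at (\ref{seed}) is therefore triangular. Its diagonal entries are the identity, the identity minus a Volterra operator, and the identity. It is invertible.

The analytic implicit function theorem now applies at each point of the compact set
\[
\varepsilon a=0,\qquad 0\le\varepsilon\le(\mu_1-1)^{-1/2},\qquad |a|\le a_1 .
\]
For each sign of $\delta_0$, local uniqueness shows that the solutions join up into one family on a neighbourhood of this set, and that they are real for real $z,\varepsilon,a$. By compactness, the neighbourhood contains all points of the parameter rectangle with $\varepsilon|a|\le b_1$, for some $b_1>0$. This is the range (\ref{range}).

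The solutions are analytic in $(\varepsilon,a)$. Their Taylor series about $a=0$ at fixed $\mu$, and about $\varepsilon=0$ at fixed $a$, therefore have non-zero radius of convergence, uniformly on $0\le z\le1$.

\subsection{The metric}

At (\ref{seed}) we have $L=(2n-1-a^2)/(1-a^2z)$. After decreasing $b_1$ if necessary, the functions $x,y,c,D,L,\chi$ and ${\cal N}$ are all positive on $0\le z\le1$. The two solutions then have opposite signs of the curvature component $p$, so they are distinct.

Setting $N=R\sqrt z\,e^\Phi$, the metric is
\begin{equation}
ds^2=\frac{dz^2}{4z\,u^2D^2}+\frac x{1-z}\Big[-z\,e^{2\Phi}dt^2+y\,(\sigma-w\,dt)^2+d\Sigma_k^2\Big].\label{final}
\end{equation}
The relation $\dot u=-1/D$ ensures that $H^2=z$ for this metric. The definitions of $q$ and $\eta$ require
\begin{equation}
\dot\Phi=\frac{p-q}{2z\,uD},\qquad \dot w=-\frac{\gamma m\,e^\Phi}{y^{3/2}D},\label{quad}
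\end{equation}
and we choose $\Phi(1)=w(1)=0$. By section 5.1, (\ref{final}) solves (\ref{eom}) for $0<z<1$.

We must check the two ends. Both $\eta/u=\gamma m/y$ and $\kappa\eta=(\nu-1)\gamma/y$ are analytic on $[0,1]$, and hence so are $p/u$ and $q/u$. So (\ref{quad}) is regular at $z=1$. Since $uD=(1-z)+O((1-z)^2)$, the metric is asymptotically AdS with conformal boundary $-dt^2+\sigma^2+d\Sigma_k^2$.

At $z=0$ we have $H=0$ and $H'=1-p$, and the $e_2$ component of $s$ vanishes. Then $P^2{}_2=p(1+\eta\tau)-\eta\tau-\eta^2$, and so
\[
0={\cal E}^2{}_2-{\cal H}=(p-q)L\qquad\hbox{at }z=0 .
\]
Hence $\Phi$ and $w$ are analytic at $z=0$ as well. Define $r_*$ by $dr_*=d\rho/N$. In the ingoing coordinates $t+r_*$ and $\psi+w(0)\,r_*$, the metric extends analytically across $z=0$. This surface is a non-degenerate Killing horizon with angular velocity $\Omega=w(0)$. Outside it $t$ is a time function.

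On the bifurcation surface $\cA=-\eta B\sigma$, the volume is $2\pi^nBR^{2k}/k!$, and ${\cal G}^2_2=-2^{k-1}k!\,c\,u^k$ by the appendix. Equation (\ref{J2}) gives
\begin{equation}
J[\partial_\psi]=\frac{n\,(2\pi)^{n-1}}{4G}\,j .
\end{equation}
The $U(n)$ symmetry makes the $J_i$ equal, and (\ref{Jequal}) follows from (\ref{bc}). In the limit $\varepsilon\to0$ we have $p=0$ and $q=-a^2z(1-z)/(1-a^2z)$. Then (\ref{quad}) gives $e^{2\Phi}=1/y$ and $\Omega=\int_0^1\gamma y^{-2}dz=a$. This completes the proof.

For slow rotation, the first terms of the convergent expansion are
\begin{gather}
x=\mu-1-\frac{a\mu\varepsilon\delta_0}{2n-1}(1-z)+O(a^2),\qquad y=1-a\mu\varepsilon^3\delta_0(1-z)+O(a^2),\nonumber\\
w=a\mu\varepsilon^2(1-z)+O(a^2),\qquad \delta_0=\pm\sqrt{\frac{3(2n-1)}{2n-3}} .
\end{gather}
The sphere is squashed already at first order in $a$, in opposite senses on the two branches.

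It is instructive to compare with the equal-rotation metrics of \cite{CFLP}. Their subtracted Riemann tensor lies entirely along $\CP^k$, so they have $s=0$ and hence $j=0$. Their Noether angular momenta vanish. This agrees with the observation in \cite{Anabalon1} that the five-dimensional metric with equal parameters and a flat seed is static.

\section{Conclusions}

We have shown that critical Lovelock gravity has rotating black holes with spherical horizons in every odd dimension $d\ge5$. For $d\ge7$, the metrics (\ref{exact}) and (\ref{data}) are exact, and they realise any mass parameter $\mu>1$ and any $n$ angular momenta. For all $d\ge5$ and equal angular momenta in the range (\ref{range}), there are also analytic black holes with the boundary of global AdS.

The two constructions have different limitations. The exact examples are smooth but not analytic, and their boundary metrics are not round. Like (\ref{static}), they owe their free functions to the degeneracy of the critical theory. The solutions with a round boundary are not in closed form, and we have not followed them towards extremality. In both cases $\mu$ is a mass parameter, and we have not computed a renormalised energy. Whether unequal angular momenta are compatible with a round boundary remains open.

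\appendix

\section{Equations of motion for the equal-rotation metrics}

Let $\varpi_{ab}$ be the vielbein components of the K\"ahler form of $\CP^k$, and let $\alpha,\beta\in\{0,2\}$. A surface of constant $\rho$ in (\ref{ansatz}) is a Kaluza-Klein bundle over $\CP^k$ with flat fibres and covariantly constant field strength $2v^\alpha\varpi_{ab}/R$. The Kaluza-Klein formulae, together with the Gauss, Codazzi and Riccati equations, give
\begin{gather}
\wR^{02}_{02}=A,\qquad \wR^{1\alpha}_{1\beta}=P^\alpha{}_\beta,\qquad \wR^{1a}_{1b}=p\,\delta^a_b,\qquad \wR^{\alpha a}_{\beta b}=Q^\alpha{}_\beta\,\delta^a_b,\nonumber\\
\wR_{1\alpha ab}=2\wR_{1a\alpha b}=\pm2s_\alpha\varpi_{ab},\\
\wR_{abcd}=u(1+x)(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})+u(1-y)(\varpi_{ac}\varpi_{bd}-\varpi_{ad}\varpi_{bc}+2\varpi_{ab}\varpi_{cd}),\nonumber
\end{gather}
with $A,p,P,Q,s$ as in (\ref{blocks}). Components not related to these by symmetry vanish. The sign in the second line depends on the orientation of $\varpi$ and will drop out.

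To evaluate (\ref{eom}) we use double forms (see for example \cite{Labbi}). These are tensor products of two differential forms, multiplied by wedging each factor separately. Let
\[
F=\tfrac14\wR_{ABCD}\,(e^A\wedge e^B)\otimes(e^C\wedge e^D).
\]
Up to a constant, $E^\nu_\mu$ is the double dual of the part of $\exp F$ of bidegree $(2n,2n)$. Define
\begin{gather*}
g=e^a\otimes e^a,\qquad \hat\varpi=\varpi_{ab}\,e^a\otimes e^b,\qquad \varpi=\tfrac12\varpi_{ab}\,e^a\wedge e^b,\qquad {\cal K}=\tfrac12\hat\varpi^2+2\,\varpi\otimes\varpi,\\
T=p\,e^1\otimes e^1+Q_{\alpha\beta}\,e^\alpha\otimes e^\beta,\qquad \zeta=e^1\wedge s,\qquad \hat\zeta=e^1\otimes s-s\otimes e^1 .
\end{gather*}
Then $F=F_{(3)}+Tg+F_B\pm F_s$. Here $F_{(3)}$ contains the components $A$ and $P$, while
\[
F_B=\tfrac12u(1+x)\,g^2+u(1-y)\,{\cal K},\qquad F_s=2(\zeta\otimes\varpi+\varpi\otimes\zeta)+\hat\zeta\hat\varpi .
\]
Since $\hat\zeta^2=2\,\zeta\otimes\zeta$, we have $F_s^2=4(\zeta\otimes\zeta){\cal K}$ and $F_s^3=0$.

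The term linear in $F_s$ does not contribute. Indeed, complex conjugation of the tangent space of $\CP^k$ reverses $F_s$ and fixes the other terms of $F$, and it fixes every $U(k)$-invariant symmetric 2-tensor. We may therefore replace $\exp F$ by
\begin{equation}
\exp\big(F_{(3)}+Tg+2(\zeta\otimes\zeta){\cal K}\big)\,\exp F_B .\label{expF}
\end{equation}

Next we need the top component of $\exp(\frac12\lambda_1g^2+\lambda_2{\cal K})$ along $\CP^k$. Let $Z_0,\dots,Z_3$ be independent unit Gaussian variables. This exponential is the expectation value of
\[
\exp\Big(\sqrt{\lambda_1}\,Z_0\,g+\sqrt{\lambda_2}\,\big[Z_1\hat\varpi+(Z_2+{\rm i}Z_3)\,\varpi\otimes1+(Z_2-{\rm i}Z_3)\,1\otimes\varpi\big]\Big).
\]
The latter factorises over the $k$ complex lines, and each line has top component $\lambda_1Z_0^2+\lambda_2(Z_1^2+Z_2^2+Z_3^2)$. Taking the expectation of the $k$th power shows that the top component of $\exp F_B$ is $u^kc$, with $c$ given by (\ref{cpoly}). The normalisation of ${\cal G}^2_2$ used in section 5.3 follows by comparing with the case $F_B=\frac12g^2$, where the top component is $(2k-1)!!$ and ${\cal G}^2_2=-\frac12(2k)!$.

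An extra factor of $g^2$ acts on the top component as $2u^{-1}\partial_x$, and an extra factor of ${\cal K}$ acts as $-u^{-1}\partial_y$. The part of (\ref{expF}) of bidegree $(2n,2n)$ containing all the $\CP^k$ directions is thus
\[
u^k\Big(cF_{(3)}+\frac{c_x}uT^2-\frac{2c_y}u\,\zeta\otimes\zeta\Big).
\]
Its $(02,02)$ component is $u^kc\,{\cal H}$, and its $(1\alpha,1\beta)$ components are $u^kc\,{\cal E}$. The others vanish.

By $U(k)$ invariance, the only remaining equation is the trace $E^a_a=0$. We obtain it by multiplying (\ref{expF}) by $g$ and taking the top component. The terms that contribute are
\[
\Big(F_{(3)}Tg^2+\tfrac16T^3g^4+2(\zeta\otimes\zeta)\,Tg^2{\cal K}\Big)\exp F_B .
\]
In the directions $(0,1,2)$, the top components of $F_{(3)}T$, $\frac16T^3$ and $(\zeta\otimes\zeta)T$ are $Ap+{\rm tr}\,\widetilde QP$, $p\det Q$ and $s\cdot\widetilde Qs$ respectively. The total is $2u^{k-1}{\cal B}$. Up to one common constant we have therefore found
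\begin{equation}
E^1_1=u^kc\,{\cal H},\qquad E^\alpha{}_\beta=u^kc\,\widetilde{\cal E}^\alpha{}_\beta,\qquad E^a_a=2u^{k-1}{\cal B},\label{Ecomp}
\end{equation}
where $\widetilde{\cal E}$ is the adjugate of ${\cal E}$. This proves (\ref{reduced}).

\end{document}
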